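\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A converse to the Borsuk--Ulam method for mass bisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extensions of the Ham Sandwich theorem are usually proved by showing that a space of admissible cuts has no odd map to a sphere. We prove that this method is complete in a metastable range, whatever the shape of the cuts. A compact semialgebraic family of two-colorings of $\R^d$ with $D$ parameters bisects any $m>\frac23D+1$ signed masses if and only if it has no odd map to $S^{m-1}$. A similar criterion holds for positive masses, and so every bisection theorem in this range has a transversal generalization. We apply the criterion to chessboard colorings by $k$ hyperplanes, which Langerman conjectured to bisect any $dk$ masses. For $d=2^s+1\geq3$ the true number is $2^sk+1$ or $2^sk+2$. Thus $k$ planes in $\R^3$ are guaranteed to bisect only $2k+O(1)$ masses, and the same holds for $k$ circles in the plane. The deficit is linear in $k$ in every dimension that is not a power of two, while for fixed $k$ it is $O(\log d)$.
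\end{abstract}

\maketitle

\section{Introduction}

A \emph{signed mass} on $\R^d$ is a finite, absolutely continuous signed measure, and a \emph{mass} is a non-zero signed mass that is non-negative. The model for all results in this paper is the Ham Sandwich theorem (see the survey~\cite{RS22}):

\begin{theorem}
\label{thm:ham}
Any $d$ masses on $\R^d$ can be simultaneously bisected by an affine hyperplane.
\end{theorem}

The half-spaces of $\R^d$, together with $\emptyset$ and $\R^d$, form a sphere $S^d$. Masses without a common bisector would give an odd map $S^d\to S^{d-1}$, contradicting the Borsuk--Ulam theorem. Most extensions of Theorem~\ref{thm:ham} follow this configuration space/test map scheme, and it often proves more than was asked. For instance, Dolnikov~\cite{Do92} replaced the masses in Theorem~\ref{thm:ham} by intersecting families of convex sets. Frick, Murray, Simon, and Stemmler~\cite{FMSS24} did the same for equipartitions by several hyperplanes, through a chain of implications
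\[
\text{no equivariant map}\ \Longrightarrow\ \text{transversal theorem}\ \Longrightarrow\ \text{mass partition theorem}.
\]

It is natural to ask whether such a chain can be reversed. The maps that come from masses are very special, so an equivariant map need not produce a geometric counterexample. The recent counterexamples of Sober\'on~\cite{So26} and Frick~\cite{Fr26} to the Ramos conjecture rely on particular properties of Gaussians and hyperplanes. We show that for bisections the chain can be reversed for every semialgebraic class of cuts, once the number of masses exceeds roughly two thirds of the number of parameters.

\subsection{Bisections by several hyperplanes}
Our main application is to the following problem. Non-zero affine functions $\ell_1,\dots,\ell_k$ on $\R^d$ define the \emph{chessboard coloring} $\sgn(\ell_1\cdots\ell_k)$. Constant and repeated factors are allowed, so this includes arrangements of fewer than $k$ hyperplanes. Let $b(d,k)$ be the largest $m$ such that any $m$ masses on $\R^d$ are simultaneously bisected by such a coloring. Define $b^\pm(d,k)$ in the same way for signed masses.

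Small balls in general position show that $b(d,k)\le dk$. Langerman conjectured that equality always holds; see Barba, Pilz, and Schnider~\cite{BPS19}, who proved $b(2,2)=4$. The best general lower bounds are due to Hubard and Karasev~\cite{HK20} and to Blagojevi\'c, Dimitrijevi\'c Blagojevi\'c, Karasev, and Kliem~\cite{BDKK22}; see also Crabb~\cite{Cr22}.

\begin{theorem}
\label{thm:known}
Let $d=2^s+q$, where $0\le q<2^s$. Then $b(d,k)\ge 2^sk$ for all $k$, and $b(d,k)\ge 2^sk+q$ for odd $k$.
\end{theorem}

This proves the conjecture when $d$ is a power of two. In the other direction, the positive definite forms constructed in~\cite{Fr26} give $b(d,2)\le 2d-1$ for odd $d\ge3$: one projects the corresponding centered Gaussians on $\R^{d+1}$ radially to an affine chart. For large $k$, these results leave $b(3,k)$ anywhere between $2k$ and $3k$.

\subsection{Statement of main results}
A \emph{coloring} is a measurable function $\chi\colon\R^d\to\{\pm1\}$. It \emph{bisects} a signed mass $\mu$ if $F_\mu(\chi):=\int\chi\,d\mu$ vanishes. A \emph{$D$-parameter family} is a set of colorings $\Col=\{\chi_z : z\in T\}$, where $T$ is a semialgebraic set of dimension at most $D$ and $\{(z,x):\chi_z(x)=1\}$ is semialgebraic. Let $\gamma$ be the standard Gaussian measure. The \emph{configuration space} of $\Col$ is
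\[
X(\Col)=\{\pm\chi : \chi\in\Col\}\subset L^1(\gamma),
\]
with the free involution $\chi\mapsto-\chi$. We call $\Col$ \emph{compact} if $X(\Col)$ is compact, and we write $X_\mu(\Col)$ for the subspace of colorings that bisect $\mu$. All maps between spaces are continuous.

\begin{theorem}
\label{thm:converse}
Let $\Col$ be a compact $D$-parameter family, and suppose that $3(m-1)>2D$.
\begin{compactenum}[(i)]
\item Any $m$ signed masses are simultaneously bisected by a coloring from $\Col$ if and only if there is no odd map $X(\Col)\to S^{m-1}$.
\item Any $m$ masses are simultaneously bisected by a coloring from $\Col$ if and only if there is no mass $\mu$ with an odd map $X_\mu(\Col)\to S^{m-2}$.
\end{compactenum}
\end{theorem}

This plays the role for bisections that the Haefliger--Weber theorem plays for embeddings. It shows in particular that transversal generalizations are automatic. Recall that a set family is \emph{intersecting} if any two of its members meet.

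\begin{corollary}
\label{cor:transversal}
Let $\Col$ and $m$ be as in Theorem~\ref{thm:converse}, and suppose that $\Col$ bisects any $m$ masses. Let $\mu$ be a mass and let $\F_2,\dots,\F_m$ be finite intersecting families of non-empty open sets. Then some coloring from $\Col$ bisects $\mu$ and takes both colors on every member of every $\F_j$.
\end{corollary}

For chessboard colorings we obtain the correct growth rate in $\R^3$ and in infinitely many other dimensions.

\begin{theorem}
\label{thm:exact}
Let $s\ge1$ and $k\ge1$. Then
\[
b^\pm(2^s+1,k)=2^sk+1\qquad\text{and}\qquad 2^sk+1\le b(2^s+1,k)\le 2^sk+2 .
\]
The same statements hold for chessboard colorings of $\R^{2^s}$ by $k$ spheres, where hyperplanes count as spheres.
\end{theorem}

So although planes in $\R^3$ and circles in $\R^2$ have three degrees of freedom each, $k$ of them can be guaranteed to bisect at most two more masses than $k$ lines in $\R^2$. A loss that is linear in $k$ occurs in every dimension other than a power of two:

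\begin{theorem}
\label{thm:linear}
Let $d=2^s+q$, where $0<q<2^s$. Then
\[
b(d,k)\le\Big(d-\frac{q}{2^s+1}\Big)k+9 .
\]
If $d$ is odd, then moreover $b(d,k)\le(d-1)k+2$.
\end{theorem}

When the number of hyperplanes is fixed, the loss is small. Our last result improves Theorem~\ref{thm:known} by a factor that approaches two just below the powers of two.

\begin{theorem}
\label{thm:log}
For all $d\ge2$ and $k\geq1$ we have $b(d,k)\ge dk-12k^32^k\log_2d$.
\end{theorem}

\subsection{Proof scheme: Codes and votes on a necklace}
To prove Theorem~\ref{thm:converse} we start from an odd map $G\colon X(\Col)\to\R^m\setminus\{0\}$ and replace its coordinates by signed masses one at a time, as in the removal of singularities of Gromov and Eliashberg~\cite{GE71}. The new $i$-th coordinate only needs to have the sign of $G_i$ where the other $m-1$ coordinates vanish.

In Section~\ref{sec:necklace} we find strings of small balls on which every coloring from $\Col$ looks like a necklace with at most $D$ cuts. These strings replace the moment curve. In Section~\ref{sec:converse} we perturb the other $m-1$ coordinates so that each depends only on its own strings and needs at least one cut in order to vanish. If it receives exactly one cut, then the position of this cut encodes the entire coloring up to a small error, and hence encodes the sign of $G_i$. A rapidly oscillating signed mass reads these codes and adds up their votes. The inequality $3(m-1)>2D$ ensures that the correct votes prevail. The idea of combining redundant codes with a majority comes from Kolmogorov's superposition theorem~\cite{Ko57}.

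The remaining sections are topological. Up to sign, the chessboard colorings form a mod~$2$ symmetric product of $\RP^d$. We study its odd maps by polynomial multiplication (Section~\ref{sec:exact}), the Adams filtration (Section~\ref{sec:linear}), and complex bordism (Section~\ref{sec:log}).

\section{Semialgebraic families and necklaces}
\label{sec:necklace}

In this section and the next, $\Col$ is a compact $D$-parameter family and $X=X(\Col)$. Replacing $T$ by two copies of itself, we may assume that $\Col=-\Col$. By the bound on the number of sign patterns of polynomials on a variety~\cite{BPR96}, there is a constant $C$ such that
\begin{equation}
\label{eqn:shatter}
\Col\text{ induces at most }Cn^D\text{ different colorings on any }n\ge1\text{ points.}
\end{equation}

\begin{lemma}
\label{lem:generic-points}
Let $A$ be a finite set. For almost every $(x_a)_{a\in A}\in(\R^d)^A$ there are open balls $U_a\ni x_a$ such that each $\chi\in\Col$ is non-constant on at most $D$ of the $U_a$.
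\end{lemma}

\begin{proof}
The boundary $\partial_z$ of $\{\chi_z=1\}$ has dimension at most $d-1$. The $(D+1)$-tuples of points that lie on a common $\partial_z$ therefore form a semialgebraic set of dimension at most $D+(D+1)(d-1)<(D+1)d$. Its closure is a null set. If no $D+1$ of the $x_a$ form a tuple in this closure, then no $\partial_z$ meets $D+1$ of the $U_a$, provided that the balls are small. A ball on which $\chi_z$ is non-constant meets $\partial_z$.
\end{proof}

The Ramsey argument in the next lemma is borrowed from model theory, where it is used to bound dp-rank by VC density; compare~\cite{DGL11}.

\begin{lemma}
\label{lem:strings}
Let $U_a$, $a\in A$, be finitely many open balls and let $M\ge2$. There are open balls $B_{a,1},\dots,B_{a,M}\subset U_a$ with the following property. Call a pair $\{(a,i),(a,i+1)\}$ \emph{active} for $\chi$ if $\chi$ is non-constant on $B_{a,i}\cup B_{a,i+1}$. Then no $\chi\in\Col$ has $D+1$ disjoint active pairs.
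\end{lemma}

\begin{proof}
Let $K=D+1$. Let $S\subset(\R^d)^{2K}$ be the set of tuples $(y_1,y_1',\dots,y_K,y_K')$ for which some $\chi\in\Col$ has $\chi(y_l)\ne\chi(y_l')$ for all $l$. This set is semialgebraic, so its boundary is a null set. Choosing at random, we find points $y_{a,i}\in U_a$, for $a\in A$ and $i\ge1$, such that no tuple of $2K$ distinct ones lies on $\partial S$. We regard them as a matrix with rows $a$ and columns $i$.

Fix $q\ge K$ with $2^q>Cq^D$. Label each set of $2q$ columns by the set of sign matrices that $\Col$ induces on it. By Ramsey's theorem we may pass to an infinite subsequence of columns on which the label is constant. Then a sign matrix that occurs on some $n\le 2q$ columns occurs on any $n$ columns.

Each $\chi\in\Col$ changes sign fewer than $2q$ times along each row. Otherwise $\chi$ would alternate on $2q$ entries of a row. Every sign pattern of length $q$ would then occur on some $q$ entries of that row, and hence on its first $q$ entries, contradicting~\eqref{eqn:shatter}.

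Suppose that some $\chi\in\Col$ separates $y_{a_l,i_l}$ from $y_{a_l,i_l+1}$ for $l=1,\dots,K$, where $i_l+1<i_{l+1}$. Then for any odd numbers $j_1<\dots<j_K<2n$, some coloring from $\Col$ separates $y_{a_l,j_l}$ from $y_{a_l,j_l+1}$ for all $l$. By the previous paragraph, one sign matrix on the first $2n$ columns serves at most $(2q)^K$ choices of the $j_l$. Thus $\binom nK\le(2q)^KC(2n|A|)^D$, which is false for large $n$.

Now assign disjoint blocks of $M$ consecutive columns to the rows, and center $B_{a,1},\dots,B_{a,M}$ at the entries of row $a$ in its block. The centers of any $K$ disjoint pairs form a tuple outside $S\cup\partial S$. If the balls are small, the corresponding product of balls misses $S$. This proves the lemma, since an active pair contains two points of different colors, one in each ball.
\end{proof}

A \emph{splitting} of the necklace $A\times[-1,1]$ is a tuple $f=(f_a)_{a\in A}$ of step functions $f_a\colon[-1,1]\to\{\pm1\}$ with at most $D$ sign changes in total. We call these sign changes \emph{cuts}. The splittings form a compact subset $\mathcal N$ of $L^1(A\times[-1,1])$.

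Given the balls of Lemma~\ref{lem:strings}, divide $[-1,1]$ into $M$ equal intervals. For $\chi\in X$, let $P^M_a\chi$ be the step function whose value on the $i$-th interval is the mean of $\chi$ over $B_{a,i}$, and let $P^M\chi=(P_a^M\chi)_{a\in A}$.

\begin{lemma}
\label{lem:necklace}
For every $\chi\in\Col$, the $L^1$-distance from $P^M\chi$ to $\mathcal N$ is at most $12D/M$.
\end{lemma}

\begin{proof}
A maximal run of $r$ consecutive active pairs covers $r+1$ indices and contains $\lceil r/2\rceil\ge(r+1)/3$ disjoint pairs. So there are at most $D$ runs, and they cover at most $3D$ indices. On each stretch of uncovered indices, $P^M\chi$ is constantly $1$ or constantly $-1$. Changing $P^M\chi$ on the covered intervals therefore gives a splitting with at most one cut per run. Each changed interval contributes at most $4/M$ to the distance.
\end{proof}

\section{From odd maps to masses}
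\label{sec:converse}

Call a signed mass \emph{tame} if it has a bounded density with bounded support. Theorem~\ref{thm:converse} follows by iterating the next proposition.

\begin{proposition}
\label{prop:replace}
Suppose that $3(m-1)>2D$. Let $G=(G_1,\dots,G_m)\colon X\to\R^m\setminus\{0\}$ be odd and let $1\le i\le m$. Then there is an odd map $G'\colon X\to\R^m\setminus\{0\}$ such that $G_i'=F_\nu$ for a tame signed mass $\nu$. If $j\ne i$ and $G_j$ is given by a tame signed mass, or by a tame mass, then so is $G_j'$.
\end{proposition}

\subsection{Codes}
Let $A$ be a finite set with $|A|\ge3$, and let $\Phi\colon\R^A\to\R$ be odd and \emph{multiaffine}, that is, affine in each variable. For $a\in A$ and $\varepsilon\in\{\pm1\}^{A\setminus\{a\}}$, write $(t,\varepsilon)$ for the point with $a$-coordinate $t$ and remaining coordinates $\varepsilon$. If $t\mapsto\Phi(t,\varepsilon)$ is non-constant, we call its zero $t(a,\varepsilon)$ a \emph{code} of $a$. We say that $\Phi$ is \emph{generic} if all codes are defined and the following hold:
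\begin{compactenum}[(G1)]
\item $\Phi$ has no zero in $\{\pm1\}^A$.
\item $t(a,\varepsilon)\ne t(a,\varepsilon')$ whenever $\varepsilon\ne\varepsilon'$.
\item If $t$ is a code of $a$ and $t'$ is a code of $a'\ne a$, then $\Phi(t,t',\varepsilon)\ne0$ for all $\varepsilon\in\{\pm1\}^{A\setminus\{a,a'\}}$.
\item If $t$ and $t'$ are codes of $a$, then neither of $t+t'\pm1$ is a code of $a$.
\end{compactenum}
Since $\Phi$ is odd, $t(a,-\varepsilon)=-t(a,\varepsilon)$. In particular, no code of a generic function equals $0$ or $\pm1$.

\begin{lemma}
\label{lem:codes}
Generic functions are dense among the odd multiaffine functions, and also among the linear functions.
\end{lemma}

\begin{proof}
Genericity is the non-vanishing of finitely many rational functions of the coefficients of $\Phi$. It is therefore enough to exhibit one generic linear function. Take $\Phi(v)=\sum_aw_av_a$ with the $w_a$ linearly independent over $\mathbb Q$. Then $w_at(a,\varepsilon)=-\sum_{c\ne a}\varepsilon_cw_c$, and (G1) and (G2) are clear. Both $\Phi(t,t',\varepsilon)$ in (G3) and $w_a(t+t'\pm1-t'')$ in (G4), where $t''$ is a code of $a$, are integer combinations of the $w_c$. For an index $c$ other than $a$ and $a'$, the coefficient of $w_c$ is a sum of three signs, and so it is not zero.
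\end{proof}

\subsection{Votes}
For a function $h$ on $[-1,1]$, let $\overline h=\frac12\int_{-1}^1h$. Suppose that a splitting $f$ has a cut at $\tau$ on the string $a$, and that $\sigma$ is the value of $f_a$ just to the left of $\tau$. We call $u=\sigma\tau$ the \emph{signed position} of the cut. If $f_a$ has exactly one cut, then $\overline{f_a}=u$. If it has exactly two, then $\overline{f_a}=u_1+u_2\pm1$. If $\varphi$ is smooth and odd with $\varphi(\pm1)=0$, then integration by parts gives
\begin{equation}
\label{eqn:votes}
\overline{f_a\varphi'}=\sum_{\text{cuts of }f_a}\varphi(u).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:replace}]
Scale $G$ so that $\|G\|_\infty\ge2$ at every point of $X$. Let $\Sigma$ be the set of $\chi\in\Col$ with $|G_j(\chi)|\le1$ for all $j\ne i$. It is the union of $\Sigma^+$, where $G_i\ge2$, and $\Sigma^-=-\Sigma^+$.

\smallskip\noindent\emph{Step 1: Sampling.}
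For each $j\ne i$, take an index set $A_j$ of size $n\geq3$, and let $A$ be the disjoint union of these sets. Draw points $x_a$, $a\in A$, independently from $\gamma$. We say that $v\in[-1,1]^{A_j}$ \emph{represents} $\chi\in\Col$ if $v_a=\chi(x_a)$ for all but at most $D$ indices $a\in A_j$. For large $n$, with positive probability, the following hold for every $j\neq i$:
\begin{compactenum}[(a)]
\item If one $v\in[-1,1]^{A_j}$ represents both $\chi$ and $\chi'$, then $\|G(\chi)-G(\chi')\|_\infty\le\frac12$.
\item If $G_j=F_\mu$ for a tame $\mu=g\gamma$, then $\big|\frac1n\sum_{a\in A_j}g(x_a)v_a-G_j(\chi)\big|\le\frac12$ whenever $v$ represents $\chi$.
\end{compactenum}
Indeed, by~\eqref{eqn:shatter} and the Vapnik--Chervonenkis theorem~\cite{VC71}, empirical measures converge to $\gamma$ uniformly on the sets $\{\chi\ne\chi'\}$. Two colorings as in (a) differ on at most $2D$ sample points, so (a) follows from the uniform continuity of $G$. For (b), approximate the bounded function $g$ uniformly by a simple function. Then apply the same theorem to the intersections of its level sets with the sets $\{\chi=\pm1\}$.

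Fix such a sample for which Lemma~\ref{lem:generic-points} also holds, and fix the balls $U_a$ it provides.

\smallskip\noindent\emph{Step 2: The other coordinates.}
For each $j\ne i$ we choose a generic odd multiaffine function $\Phi_j$ on $\R^{A_j}$ such that
\begin{equation}
\label{eqn:approx}
|\Phi_j(v)-G_j(\chi)|\le1\quad\text{whenever $v$ represents $\chi$.}
\end{equation}
If $G_j$ is given by a tame signed mass, we use Lemma~\ref{lem:codes} to perturb the linear function in (b) to a generic linear function. If $G_j$ is given by a tame mass, we keep the coefficients positive.

Otherwise, assign to each vertex of the cube the average of the supremum and the infimum of $G_j$ over the colorings it represents, or $0$ if it represents none. Extend multiaffinely; the result is odd. If $v$ represents $\chi$, then $v$ lies in a face all of whose vertices represent $\chi$. The value at $v$ is a convex combination of the values at those vertices, so by (a) it is within $\frac12$ of $G_j(\chi)$. Again we perturb by Lemma~\ref{lem:codes}.

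\smallskip\noindent\emph{Step 3: The $i$-th coordinate.}
Let $a\in A_j$, and let $t=t(a,\varepsilon)\in(-1,1)$ be a code of $a$ for $\Phi_j$. Its \emph{vote} is $\pm1$ if $(t,\varepsilon)$ represents a coloring from $\Sigma^\pm$, and it is $0$ if $(t,\varepsilon)$ represents no coloring from $\Sigma$. This is well defined by (G2) and (a), and opposite codes have opposite votes.

Choose a smooth odd function $\varphi_a\colon[-1,1]\to[-1,1]$ that vanishes at $\pm1$ and whose value at each code is its vote. We take the supports so close to the codes that (G3) and (G4) remain true when $t$ and $t'$ are arbitrary points in the supports of the corresponding functions $\varphi_a$ and $\varphi_{a'}$.

For each $M\geq2$, apply Lemma~\ref{lem:strings} to all the balls $U_a$, $a\in A$. Define an odd map $G^M\colon X\to\R^m$ by
\[
G^M_j(\chi)=\Phi_j\Big(\big(\overline{P^M_a\chi}\big)_{a\in A_j}\Big)\quad(j\ne i),\qquad
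G_i^M(\chi)=\sum_{a\in A}\overline{(P^M_a\chi)\,\varphi_a'} .
\]
The function $G_i^M$ is a linear combination of the means of $\chi$ over finitely many balls, so it is given by a tame signed mass. The same holds for $G_j^M$ if $\Phi_j$ is linear, and positive coefficients give a tame mass. It remains to show that $G^M$ has no zero for some $M$.

\smallskip\noindent\emph{Step 4: Counting the votes.}
Suppose that for every $M$ there is $\chi_M\in\Col$ with $G^M(\chi_M)=0$. If $\chi_M$ is constant on $U_a$, then $P_a^M\chi_M\equiv\chi_M(x_a)$. Hence the argument of $\Phi_j$ above represents $\chi_M$, and $\chi_M\in\Sigma$ by~\eqref{eqn:approx}. Changing signs, we may assume that $\chi_M\in\Sigma^+$.

Pass to a subsequence along which the signs $\chi_M(x_a)$ do not depend on $M$, and neither does the set of $a$ for which $\chi_M$ is non-constant on $U_a$. By Lemma~\ref{lem:necklace} we may also assume that $P^M\chi_M$ converges to a splitting $f$. For each $j\ne i$, the vector $v^j=(\overline{f_a})_{a\in A_j}$ is then a zero of $\Phi_j$ that represents a coloring from $\Sigma^+$. Let $c_j$ be the number of cuts of $f$ on the strings $a\in A_j$, and let $W_j$ be the sum of the values $\varphi_a(u)$ over these cuts. Then $\sum_jc_j\le D$, and $\sum_jW_j=0$ by~\eqref{eqn:votes}.

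We claim that $W_j\ge3-2c_j$.
\begin{compactitem}
\item The case $c_j=0$ is excluded by (G1).
\item If $c_j=1$, then $v^j=(u,\varepsilon)$, where $u$ is the signed position of the cut. So $u$ is a code with vote $1$, and $W_j=1$.
\item If $c_j=2$ and the cuts lie on different strings, then $\Phi_j(u_1,u_2,\varepsilon)=0$ for some $\varepsilon$. If they lie on the same string, then one of $u_1+u_2\pm1$ is a code. By the choice of the supports, at most one of the two cuts contributes to $W_j$. So $W_j\ge-1$.
\item If $c_j\ge3$, then $W_j\ge-c_j\ge3-2c_j$.
\end{compactitem}
Summing over $j\ne i$ gives $0\ge3(m-1)-2D$, a contradiction.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:converse} and Corollary~\ref{cor:transversal}}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
If $\mu_1,\dots,\mu_m$ have no common bisector, then normalizing $(F_{\mu_1},\dots,F_{\mu_m})$ and $(F_{\mu_2},\dots,F_{\mu_m})$ gives odd maps $X\to S^{m-1}$ and $X_{\mu_1}\to S^{m-2}$.

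Conversely, given an odd map $X\to S^{m-1}$, apply Proposition~\ref{prop:replace} for $i=1,\dots,m$ in turn. This produces $m$ signed masses with no common bisector, and proves (i).

For (ii), let $\mu$ be a mass with an odd map $X_\mu\to S^{m-2}$. Extend this map to $X$ by the Tietze theorem and take the odd part $H\colon X\to\R^{m-1}$ of the extension. Then $(F_\mu,H)$ has no zero. By compactness, this persists when $\mu$ is replaced by a tame mass that is close to it in total variation. Applying Proposition~\ref{prop:replace} for $i=2,\dots,m$ gives a tame mass $\nu_1$ and tame signed masses $\nu_2,\dots,\nu_m$ with no common bisector. For small $\delta>0$ we may replace $\nu_1$ by $\mu_1=\nu_1+\delta\gamma$. For large $\lambda$, the measures $\mu_j=\nu_j+\lambda\mu_1$, $j\ge2$, are masses, and $\mu_1,\dots,\mu_m$ have no common bisector.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transversal}]
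Let $K_j$ be the closed set of all $\chi\in X$ that equal $1$ almost everywhere on some member of $\F_j$. Since $\F_j$ is intersecting, $K_j$ and $-K_j$ are disjoint. Let $H_j=\dist(\cdot,-K_j)-\dist(\cdot,K_j)$, or $H_j=0$ if $K_j$ is empty. This function is odd and has no zero on $K_j\cup-K_j$. By Theorem~\ref{thm:converse}(ii), $H_2,\dots,H_m$ have a common zero in $X_\mu$.
\end{proof}

\section{Chessboard bisections in dimension $2^s+1$}
\label{sec:exact}

\subsection{Configuration space}
Identify $S^d$ with the unit sphere in the space of affine functions on $\R^d$. The chessboard colorings form a compact $dk$-parameter family, whose configuration space $X_k$ is a continuous image of $(S^d)^k$. Two chessboard colorings agree up to sign exactly when the same hyperplanes occur in them with odd multiplicity. Hence $Z_k=X_k/\pm$ is the space of subsets of $\RP^d$ of size $k,k-2,k-4,\dots$, topologized as a quotient of $(\RP^d)^k$. Performing this construction on a finite simplicial set that models $\RP^d$ shows that $Z_k$ is a finite CW complex of dimension $dk$, with $Z_{k-2}$ as a subcomplex. Let $L$ be the real line bundle associated with the double cover $X_k\to Z_k$, and let $w=w_1(L)$.

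If signed masses $\nu_1,\dots,\nu_m$ have no common bisector, then neither do the $m+1$ masses $\mu=\gamma+\sum_j|\nu_j|$ and $\mu+\nu_1,\dots,\mu+\nu_m$. Thus $b^\pm\le b\le b^\pm+1$, and Theorem~\ref{thm:converse}(i) gives the following.

\begin{lemma}
\label{lem:bounds}
If there is no odd map $X_k\to S^{N-1}$, then $b(d,k)\ge b^\pm(d,k)\ge N$. If there is an odd map $X_k\to S^N$ and $3N>2dk$, then $b^\pm(d,k)\le N$ and $b(d,k)\le N+1$.
\end{lemma}

\subsection{Complex polynomial multiplication}
The use of polynomial multiplication goes back to Hopf~\cite{Ho40}, and it also underlies~\cite{Fr26}. Multiplication itself is not defined on $X_k$, because two equal hyperplanes cancel. We correct this up to homotopy.

\begin{proposition}
\label{prop:complex}
If $d=2n+1\ge3$, then there is an odd map $X_k\to S^{2nk+1}$.
\end{proposition}

\begin{proof}
Let $V_j$ be the space of complex polynomials in $t$ of degree at most $nj$. Fix a real linear isomorphism $\ell\mapsto p_\ell$ from the affine functions on $\R^d$ to $V_1$. Let $\Gamma$ be the cone over $\RP^d$, and define $h\colon\Gamma\to V_2$ by
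\[
h([\ell],\lambda)=(1-\lambda)p_\ell^2+\lambda t\qquad(\ell\in S^d,\ 0\le\lambda\le1).
\]
This map has no zero, since no non-zero multiple of $t$ is a square.

In the symmetric product $\mathrm{SP}^k(\Gamma)$, consider the subcomplex $R$ of all sums
\[
\xi=[\ell_1]+\dots+[\ell_{k-2r}]+2c_1+\dots+2c_r\qquad(\ell_j\in S^d,\ c_j\in\Gamma,\ 0\le 2r\le k).
\]
Reduction modulo $2$ is a map $\rho\colon R\to Z_k$. Its fiber over a set of size $k-2r$ is $\mathrm{SP}^r(\Gamma)$, which is contractible. A surjection of finite CW complexes with contractible fibers is a homotopy equivalence~\cite{La69}. So if $\widetilde R\to R$ is the pullback of the double cover $X_k\to Z_k$, there is an odd map $X_k\to\widetilde R$.

A point of $\widetilde R$ has the form $\big(\xi,\ \epsilon\sgn(\ell_1\cdots\ell_{k-2r})\big)$ with $\epsilon=\pm1$. Send it to
\[
\epsilon\,p_{\ell_1}\cdots p_{\ell_{k-2r}}\,h(c_1)\cdots h(c_r)\in V_k\setminus\{0\}.
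\]
Two presentations of one point differ by permutations, by simultaneous sign changes of $\epsilon$ and some $\ell_j$, and by trading a pair $\ell,\ell$ for $c=([\ell],0)$. None of these changes the product. We obtain an odd map $\widetilde R\to V_k\setminus\{0\}$, and $V_k$ has real dimension $2nk+2$.
\end{proof}

\subsection{A degree calculation}
For odd $k$, the lower bound for $b(2^s+1,k)$ is contained in Theorem~\ref{thm:known}. To treat all $k$, we combine the parity count of~\cite{HK20} with the degree argument used for two hyperplanes in~\cite{BFHZ18} and~\cite[Section~5]{FMSS24}.

\begin{proposition}
\label{prop:degree}
If $d=a+1$ with $a=2^s\ge2$, then there is no odd map $X_k\to S^{ak}$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the group of signed permutations of $k$ letters with an even number of sign changes. Since $a$ is even, $\Lambda$ preserves the orientation of $(S^a)^k$, and it acts freely outside a set of codimension $a\ge2$. So $Y=(S^a)^k/\Lambda$ is a connected oriented pseudomanifold. It has a free involution, with quotient $\mathrm{SP}^k(\RP^a)$.

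The degree of an odd map $Y\to S^{ak}$ is congruent modulo $2$ to the degree of the induced map $\mathrm{SP}^k(\RP^a)\to\RP^{ak}$. The latter is the value on the fundamental class of the $ak$-th power of the class of the double cover. Hence the parity of the degree does not depend on the map. We compute it for the multiplication of $k$ real polynomials of degree at most $a$. A polynomial with $ak$ distinct real roots has $(ak)!/(k!\,a!^k)$ preimages in $Y$, and multiplication is a local homeomorphism at each of them. This number is odd by Legendre's formula.

An odd map $X_k\to S^{ak}$ would therefore give a composite $(S^a)^k\to Y\to X_k\to S^{ak}$ whose degree is an odd multiple of $|\Lambda|$. But this composite factors through the null-homotopic inclusion $(S^a)^k\subset(S^{a+1})^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $d\ge3$ be odd and let $N=(d-1)k+1$, so that $3N>2dk$. Proposition~\ref{prop:complex} and Lemma~\ref{lem:bounds} give
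\begin{equation}
\label{eqn:odd}
b^\pm(d,k)\le(d-1)k+1\qquad\text{and}\qquad b(d,k)\le(d-1)k+2 .
\end{equation}
For $d=2^s+1$, the lower bounds follow from Proposition~\ref{prop:degree}.

For spheres in $\R^{d-1}$, the factors are functions $f=\alpha|x|^2+\langle\beta,x\rangle+c$, which are again parametrized by $S^d$. The resulting configuration space $X_k'$ belongs to a compact $dk$-parameter family. Restriction to a paraboloid gives an odd map $X_k\to X_k'$.

In the other direction, the functions $f$ that do not change sign form two antipodal closed balls in $S^d$, given by $|\beta|^2\le4\alpha c$. Choose an odd map $\kappa\colon S^d\to S^d$ that is constant on each of them. Up to sign, a coloring in $X_k'$ is equivalent to the set of spheres that occur in it with odd multiplicity. Therefore $\sgn\prod f_j\mapsto\sgn\prod\kappa(f_j)$ is a well-defined odd map $X_k'\to X_k$. So $X_k'$ and $X_k$ have odd maps to the same spheres, and Theorem~\ref{thm:converse} gives the same bounds for both.
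\end{proof}

\section{A linear deficit via the Adams filtration}
\label{sec:linear}

By~\eqref{eqn:odd}, only the first bound of Theorem~\ref{thm:linear} remains to be proved. Let $a=2^s<d<2a$. We filter $Y=Z_k$ by the subcomplexes $Y_i=Z_{k-2r+2i}$ for $0\le i\le r=\lfloor k/2\rfloor$, and we set $Y_{-1}=\emptyset$ and $Y_i=Y$ for $i>r$.

\begin{lemma}
\label{lem:strata}
Multiplication by $w^{2a}$ is zero on $H^*(Y_i,Y_{i-1};\Z_2)$.
\end{lemma}

\begin{proof}
The stratum $Y_i\setminus Y_{i-1}$ is an unordered configuration space of $\RP^d$. By excision, it is enough to show that $w^{2a}$ vanishes on it. Consider the finite cover consisting of configurations with one marked point. Let $x$ be the pullback of the generator of $H^1(\RP^d;\Z_2)$ along the marked point. The fiber of $L$ is the tensor product of the tautological lines at the points of the configuration, so $w$ is the transfer $\operatorname{tr}(x)$. Steenrod squares commute with the transfer. Hence
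\[
w^{2a}=\mathrm{Sq}^a\cdots\mathrm{Sq}^2\mathrm{Sq}^1w=\operatorname{tr}(x^{2a})=0 .\qedhere
\]
\end{proof}

Let $Y^{-NL}$ denote the Thom spectrum of $-NL$, which has dimension $dk-N$. The zero section gives maps $e\colon Y^{-(N+1)L}\to Y^{-NL}$. The \emph{stable Euler class} $e^N$ is the composite $Y^{-NL}\to Y_+\to\mathbb S$, where $\mathbb S$ is the sphere spectrum. We use two standard facts.
\begin{compactenum}[(1)]
\item If $dk<2N$ and $e^{N+1}=0$, then $(N+1)L$ has a nowhere vanishing section~\cite[Part~II, \S4]{CJ98}. Equivalently, there is an odd map $X_k\to S^N$.
\item Let $\mathbb S_{(2)}=S_0\leftarrow S_1\leftarrow\cdots$ be a minimal mod~$2$ Adams resolution. Each $S_f/S_{f+1}$ is a wedge of mod~$2$ Eilenberg--MacLane spectra. Each $S_f$ is connective with $\pi_0S_f\cong\Z_{(2)}$, and $S_{f+1}\to S_f$ induces multiplication by $2$ on $\pi_0$. By Adams' vanishing theorem~\cite{Ad66}, $\pi_tS_f=0$ for $0<t<2f-3$.
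\end{compactenum}
For $N\ge1$, the class $e^N$ vanishes on the double cover, and so by the transfer it is $2$-power torsion. We may therefore localize at $2$.

\begin{lemma}
\label{lem:filtration}
For every $g\ge0$, the class $e^{2a(r+g)}$ lifts to $S_g$.
\end{lemma}

\begin{proof}
The mapping spectra $E_N(i,f)=\Map(Y^{-NL}/Y_{i-1}^{-NL},S_f)$, for $i,f\ge0$, form a double filtration of $\Map(Y^{-NL},S_0)$. Let $E_N^p$ be the total filtration, that is, the homotopy colimit of the $E_N(i,f)$ over $i+f\ge p$. Its quotients are
\[
E_N^p/E_N^{p+1}\simeq\bigvee_{i+f=p}\Map\big(Y_i^{-NL}/Y_{i-1}^{-NL},\,S_f/S_{f+1}\big).
\]
Composition with $e^{2a}$ is a map of double filtrations $E_N\to E_{N+2a}$. On the homotopy groups of each summand above it is multiplication by $w^{2a}$, which is zero by Lemma~\ref{lem:strata}. So it carries $\pi_0E_N^p$ into the image of $\pi_0E_{N+2a}^{p+1}$. By induction, $e^{2ap}$ lifts to $E_{2ap}^p$.

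Now let $p=r+g$. If $i+f\ge p$ and $f<g$, then $i>r$, and $E_N(i,f)$ is trivial. Hence $E_N^p\to E_N^0$ factors through $\Map(Y^{-NL},S_g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $g=\big\lfloor\frac{(d-a)k}{2a+2}\big\rfloor$ and $N=dk-2g+6$. Since $2g<k$, we have $N>(d-1)k\ge\frac23dk$. We claim that there is an odd map $X_k\to S^N$. If $g\le3$, this holds because $N\ge\dim X_k$, so assume that $g\ge4$.

We have $2a(r+g)\le ak+2ag\le dk-2g\le N$. By Lemma~\ref{lem:filtration}, $e^N$ lifts to $S_g$. Let $y\colon Y^{-NL}\to S_{g-1}$ be the resulting map. By (2), its class in $H^0(Y^{-NL};\pi_0S_{g-1})$ is divisible by $2$. The twisted integral Euler class of $L$ is annihilated by $2$. Therefore the class of $y\circ e$ in $H^0(Y^{-(N+1)L};\pi_0S_{g-1})$ is zero.

The spectrum $Y^{-(N+1)L}$ has dimension $2g-7$, and $\pi_tS_{g-1}=0$ for $0<t<2g-5$. Hence $y\circ e$ is null-homotopic. Thus $e^{N+1}=0$, and the claim follows from (1). Lemma~\ref{lem:bounds} now gives
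\[
b(d,k)\le dk-2g+7\le dk-\frac{d-a}{a+1}\,k+9 .\qedhere
\]
\end{proof}

\section{A logarithmic deficit via complex bordism}
\label{sec:log}

For $k=2$, the argument of this section is a version of the method of Astey~\cite{As80} and Davis~\cite{Da84} for non-immersions of projective spaces. We need two classical results. Write $[2](t)=\sum_{i\ge0}a_it^{i+1}$ for the $2$-series of the universal formal group law over $MU_*$.

First, $\widetilde{MU}_*(\RP^\infty)$ is generated by the classes $z_j=[\RP^{2j+1}]$, $j\ge0$, subject to the relations $\sum_{i\le j}a_iz_{j-i}=0$. The Euler class of the complexified tautological bundle acts by $z_j\mapsto z_{j-1}$, where $z_{-1}=0$. The external product
\[
\widetilde{MU}_*(\RP^\infty)^{\otimes k}\longrightarrow\widetilde{MU}_*\big((\RP^\infty)^{\wedge k}\big)
\]
is injective, where the tensor power is taken over $MU_*$; see~\cite{La66,JW85}.

Second, let $\mathcal D$ be Drinfeld's ring of deformations, with full level-$2$ structure, of a formal group of height $k$ in characteristic $2$~\cite[Proposition~4.3]{Dr74}. It is a complete regular local ring with regular parameters $x_1,\dots,x_k$. It carries a formal group law, and hence an $MU_*$-algebra structure, for which
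\[
[2](t)=\text{unit}\cdot\prod_{I\subseteq\{1,\dots,k\}}(t-x_I),
\]
where $x_I$ is the formal sum of the $x_j$ with $j\in I$. In particular, $\sum_ia_ix_j^i=0$ for each $j$. Comparing linear terms shows that $2$ has order exactly $2^k-1$ with respect to the maximal ideal. Let $y=x_{\{1,\dots,k\}}$.

\begin{lemma}
\label{lem:bordism}
If $2n+1\le d$ and there is an odd map $X_k\to S^{2N-1}$, then $y^N$ lies in the ideal $J=(x_1^{n+1},\dots,x_k^{n+1})$ of $\mathcal D$.
\end{lemma}

\begin{proof}
The pullback of $L$ to $(\RP^{2n+1})^k$ is the tensor product of the $k$ tautological bundles. So the Euler class of $L\otimes\mathbb C$ is the formal sum of the Euler classes of their complexifications. By assumption, its $N$-th power vanishes. Cap with the fundamental class and push forward to $(\RP^\infty)^{\wedge k}$. By the injectivity above, this $N$-th power annihilates $z_n\otimes\dots\otimes z_n$.

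Let $\Omega$ be the direct limit of the modules $\mathcal D/(x_1^r,\dots,x_k^r)$ under multiplication by $x_1\cdots x_k$. These maps are injective, since the $x_j$ form a regular sequence. Send $z_{j_1}\otimes\dots\otimes z_{j_k}$ to the class of $\prod_ix_i^{r-1-j_i}$ at stage $r$, for $r$ large. This respects the relations, and it turns the $j$-th Euler class into multiplication by $x_j$. Taking $r=n+1$ shows that $y^N=0$ in $\mathcal D/J\subset\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $u$ be minimal with $2^u\ge k2^k\log_2d$, and let $v$ be minimal with $2^v\ge k2^u$. Then
\begin{equation}
\label{eqn:loss}
2^{v+1}+2^{u+1}\le12k^22^k\log_2d ,
\end{equation}
so the theorem is vacuous unless $2^{v+1}\le d$. Let $n+1$ be the largest multiple of $2^v$ with $2n+1\le d$, and let $N=k(n+1-2^u)$. By~\eqref{eqn:loss}, $2N\ge dk-12k^32^k\log_2d$. By Lemmas~\ref{lem:bounds} and~\ref{lem:bordism}, it suffices to show that $y^N\notin J$.

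We have $y=\sum_i\omega_ix_i$ with units $\omega_i\in\mathcal D$. Modulo $J$,
\[
y^N\equiv\sum\binom{N}{n-\delta_1,\dots,n-\delta_k}\prod_i(\omega_ix_i)^{n-\delta_i},
\]
where the sum is over all $\delta_i\ge0$ with $\sum_i\delta_i=k(2^u-1)$. Let $\alpha$ denote the binary digit sum. The last $v$ binary digits of $n$ are ones and $\delta_i<2^v$. So the $2$-adic valuation of the multinomial coefficient is $k\alpha(n)-\alpha(N)-\sum_i\alpha(\delta_i)$. By the inequality of arithmetic and geometric means,
\[
2^{\sum_i\alpha(\delta_i)}\le\prod_i(\delta_i+1)\le2^{uk},
\]
with equality throughout exactly when every $\delta_i$ equals $2^u-1$. Thus a single term has the least valuation $\nu$, and $\nu\le k\alpha(n)\le k\log_2d$.

The associated graded ring of $\mathcal D$ is a polynomial ring in $x_1,\dots,x_k$. In it, the initial form of the sum above is $(x_1\cdots x_k)^{n+1-2^u}$ times a non-zero form of degree $(2^k-1)\nu<2^u$. All exponents in this polynomial are at most $n$. On the other hand, the $x_i^{n+1}$ form a regular sequence in the graded ring, so they generate the initial ideal of $J$. Hence $y^N\notin J$.
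\end{proof}

\begin{remark}
Three questions are left open. We do not know whether the constant $\frac23$ in the range of Theorem~\ref{thm:converse} is optimal. For positive masses and general $k$, Theorem~\ref{thm:exact} leaves a choice between two consecutive values. Finally, we have not determined the growth rate of $b(d,k)$ in $k$ when neither $d$ nor $d-1$ is a power of two. In the first such case we know that $4k\le b(6,k)\le\frac{28}5k+9$.
\end{remark}

\end{document}
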